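\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ct}{\tilde{c}}

\title{Wronskians, Dedekind $\eta$-function and Finiteness of Rational Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Wronskian of the characters of a rational vertex operator algebra is a power of the Dedekind $\eta$-function times a factor with $\ell/6$ zeros. The Virasoro minimal models have $\ell=0$. We study the finiteness problem behind the Mathur--Mukhi--Sen classification for arbitrary $\ell$. For any number of characters, we prove that two conformal weights lie within $2\ell/3+1$ of each other once the effective central charge is large. For two and three characters with distinct weights we solve the problem for every $\ell$. Only finitely many effective central charges occur, apart from three-character families built from powers of Weber's functions, as for free fermions.
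\end{abstract}

\section{Introduction}

Let $V$ be a strongly rational vertex operator algebra. Write the distinct characters of its irreducible modules as
\begin{equation}\label{chars}
\chi_i=q^{\alpha_i}\sum_{n\geq 0}a^{(i)}_nq^n,\qquad a_0^{(i)}>0,\qquad i=0,\dots,d-1 .
\end{equation}
The \emph{exponent} $\alpha_i$ is the conformal weight minus $c/24$. Throughout we assume that the weights are distinct, and we order them so that $\alpha_0<\dots<\alpha_{d-1}$. The effective central charge is $\ct=-24\alpha_0$.

In 2003 Milas \cite{Mi} proved that for every Virasoro minimal model
$$W(\chi_0,\dots,\chi_{d-1})=C\,\eta(\tau)^{2d(d-1)},$$
where $W$ is the Wronskian. He interpreted this as a denominator formula and deduced a family of Macdonald's identities from it. For a general $V$ the right hand side acquires a factor $j^{a/3}(j-1728)^{b/2}G(j)$, with $G$ a polynomial. The size of this factor is measured by the \emph{Wronskian index}
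\begin{equation}\label{ell}
\ell=2a+3b+6\deg G=\frac{d(d-1)}{2}-6\sum_i\alpha_i .
\end{equation}

Mathur, Mukhi and Sen \cite{MMS} proposed in 1988 to classify rational conformal field theories by the pair $(d,\ell)$. For $(d,\ell)=(2,0)$ they found a finite list (see \cite{MNS} for the vertex algebra version). Grady and Tener \cite{GT} obtained a finite list for two simple modules and $\ell<6$. Franc and Mason \cite{FM2} treated $(3,0)$ with irreducible monodromy, where the level one algebras of type $B_r$ give an infinite family. For $\ell\geq6$ the differential equation of the characters has movable poles, and the characters depend on free parameters. Solutions have been constructed in this range, and small values of $\ell$ have been analysed \cite{CM,DGMS,DM}. For more characters there are extensive searches at small $\ell$ \cite{KLP,GS}. We know of no earlier bound on $\ct$ that applies to every $\ell$. The question we consider is this.

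\medskip\noindent
\emph{If $d$ and $\ell$ are fixed, can the effective central charge be arbitrarily large, and if so, how?}
\medskip

We use only a few properties of characters. Call the series (\ref{chars}), with distinct exponents and holomorphic in the upper half-plane, an \emph{admissible system} if
\begin{itemize}
\item[(A1)] their span $U$ is invariant under $PSL_2(\Z)$, and a congruence subgroup acts trivially on it;
\item[(A2)] all $a_n^{(i)}$ are non-negative integers;
\item[(A3)] $a_0^{(v)}=1$ for some index $v$ (the vacuum).
\end{itemize}
The characters of $V$ satisfy (A1) by \cite{Zh,DLN}. Unitarity is not assumed. Our first theorem holds for any number of characters.

\begin{theorem}\label{main}
Let $d\geq2$ and $\ell\geq0$. There is an effectively computable constant $C(d,\ell)$ such that every admissible system of $d$ characters with Wronskian index $\ell$ and $\ct>C(d,\ell)$ has two exponents with
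$$0<\alpha_{i+1}-\alpha_i<\lfloor 2\ell/3\rfloor+1 .$$
\end{theorem}

For $d=2$ this already bounds $\ct$ in terms of $\ell$. Integrality gives bounds that are linear in $\ell$.

\begin{theorem}\label{linear}
{\rm (i)} For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. If $d=2$ and $h=\alpha_1-\alpha_0$ has denominator $n$, then
$$h\leq(1+\epsilon)\frac{\ell}{n}+C_\epsilon,\qquad \ct\leq(8+\epsilon)\ell+C_\epsilon .$$
{\rm (ii)} There is an absolute constant $C$ with the following property. If $d=3$, $U$ is irreducible, and no two exponents differ by half an odd integer, then $\ct\leq C(\ell+1)$.
\end{theorem}

Linear growth cannot be improved, since tensoring with the $E_8$ lattice algebra adds $8$ to $\ct$ and $2d$ to $\ell$.

The last theorem describes the infinite families with three characters. Let $\ff(\tau)=q^{-1/48}\prod_{n\geq0}(1+q^{n+1/2})$ be Weber's function, and let $\lambda=16q^{1/2}+\cdots$ be Legendre's modular function.

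\begin{theorem}\label{three}
For every $\ell$ there is a constant $C(\ell)$ such that every admissible system of three characters with Wronskian index $\ell$ and $\ct>C(\ell)$ has the following form. The index $\ell$ is divisible by $3$, the difference $\delta=\alpha_1-\alpha_0$ is half an odd integer with $\delta<2\ell/3+1$, and $U$ is spanned by $\varphi(\tau)$, $\varphi(\tau+1)$, $\varphi(1-1/\tau)$, where
$$\varphi=\ff^{\,2\ct}\,P(1-2\lambda)$$
and $P$ is an even or odd polynomial of degree $\ell/3+2\delta-1$.
\end{theorem}

Such families exist for each $\ell=6k$: tensor the level one algebra of type $B_r$ with $k$ copies of the $E_8$ algebra and let $r\to\infty$. The denominators of the exponents are bounded in terms of $d$ (Lemma \ref{denom}). So for each $\ell$, \emph{only finitely many exponent vectors occur for two characters, and only finitely many occur for three characters outside the families of Theorem \ref{three}.} We do not prove the corresponding statement for $d\geq4$.

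The proofs go as follows.
\begin{itemize}
\item We expand the Wronskian in Vandermonde determinants, as in \cite{Mi}. If the exponents are far apart, the first terms of this expansion are all non-negative. This forces two modular forms of different weights to have nearly the same $q$-expansion, which gives Theorem \ref{main}. The use of signs of coefficients to bound the central charge is in the spirit of \cite{MOS}.
\item For $d\leq3$ we pair the characters with a hypergeometric solution of the dual representation. This is an instance of the duality used in \cite{Bo,BG}. It gives a linear relation among the coefficients of the vacuum character alone, in which the free parameters play no role.
\item We choose the dual solution so that exactly one term of this relation has a given prime in its denominator. This extends to all $\ell$ the $p$-adic arguments for hypergeometric series of \cite{FGM,FM2}.
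\end{itemize}

We write $\HH$ for the upper half-plane, $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $\theta=q\frac{d}{dq}$. The \emph{order} of a $q$-series is its leading exponent. In $PSL_2(\Z)$ we use $S:\tau\mapsto-1/\tau$, $T:\tau\mapsto\tau+1$ and $R=ST$, so that $S^2=R^3=1$. We put $g|\gamma=g(\gamma\tau)$.

\section{Determinants}

Let $V(x)=\prod_{i<j}(x_j-x_i)$ be the Vandermonde determinant of $x=(x_0,\dots,x_{d-1})$. For series (\ref{chars}) and a symmetric polynomial $f$ put
\begin{equation}\label{Wf}
W[f]=\sum_{{\bf n}\in\Z_{\geq0}^d}V(\alpha+{\bf n})\,f(\alpha+{\bf n})\Big(\prod_ia^{(i)}_{n_i}\Big)\,q^{A+n_0+\dots+n_{d-1}},\qquad A=\sum_i\alpha_i .
\end{equation}
Let $e_1,e_2$ be the first two elementary symmetric polynomials, and let $F=(\chi_0,\dots,\chi_{d-1})$.

\begin{lemma}\label{vander}
The determinant with rows $\theta^kF$ equals $W[1]$, $W[e_1]$ or $W[e_2]$ when $k$ runs through $\{0,\dots,d\}$ with $d$, $d-1$ or $d-2$ omitted, respectively.
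\end{lemma}
\begin{proof}
Expand by multilinearity in the columns. The term indexed by ${\bf n}$ contains the determinant $\det(x_i^k)$ with $x=\alpha+{\bf n}$. This determinant is $V(x)$, $V(x)e_1(x)$ or $V(x)e_2(x)$, respectively.
\end{proof}

The first case is Lemma 2.2 of \cite{Mi}. In particular $W=W[1]$ has order exactly $A$.

\section{Modular invariance}

Write $F(\gamma\tau)=\rho(\gamma)F(\tau)$ and $K=d(d-1)$. The Serre derivative $D=\theta-\frac{k}{12}E_2$ takes weight $k$ to weight $k+2$. The Wronskian is also the determinant with rows $F,DF,\dots,D^{d-1}F$. It is therefore a modular form of weight $K$ with character $\det\rho$, holomorphic in $\HH$. By the valence formula, a nonzero form of weight $k$ that is holomorphic in $\HH$ has order at most $k/12$. The group $PSL_2(\Z)$ has six characters, and each is determined by its value on $T$. Hence
\begin{equation}\label{A}
A=\frac{K}{12}-\frac{\ell}{6},\qquad \ell\in\Z_{\geq0}.
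\end{equation}
The same argument applies to invariant subspaces of $U$, and gives the following.

\begin{lemma}\label{sub}
A function spanning an invariant line has order at most $0$. An invariant plane has a basis with distinct orders whose sum is at most $1/6$.
\end{lemma}

\begin{lemma}\label{denom}
There is an integer $N$, depending only on $d$, such that $N\alpha_i\in\Z$ for all admissible systems of $d$ characters.
\end{lemma}
\begin{proof}
In $SL_2(\Z/m)$ the element $T$ is conjugate to $T^{a^2}$ for every unit $a$. So if $\rho(T)$ has an eigenvalue of order $n$, the group $(\Z/n)^\times$ contains at most $d$ squares. This bounds $n$.
\end{proof}

Let $\mathcal{M}_k$ be the space of modular forms of weight $k$ and character $\det\rho$ that are holomorphic in $\HH$ and have order at least $A$. It is finite-dimensional and depends only on $k$, $d$ and $\ell$. Put
$$M=\lfloor2\ell/3\rfloor+1 .$$

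\begin{lemma}\label{mult}
If $f\in\mathcal{M}_K$, $g\in\mathcal{M}_{K+4}$ and $f-g=O(q^{A+M+1})$, then $f=g=0$.
\end{lemma}
\begin{proof}
By (\ref{A}), a nonzero $f$ or $g$ has order at most $A+\ell/6+1/3<A+M+1$. So if one of them vanishes, both do. Otherwise they have the same order $A+m$, and $u=f/g=1+O(q^{M+1-m})$ is a meromorphic form of weight $-4$.

The Rankin--Cohen expression $4u\,\theta^2u-3(\theta u)^2$ is modular of weight $-4$. Therefore
$$B=f^2g^2\Big(4\,\frac{\theta^2u}{u}-3\Big(\frac{\theta u}{u}\Big)^2\Big)=16f^2g^2\,\frac{\theta^2(u^{1/4})}{u^{1/4}}$$
is a modular form of weight $4K+12$, holomorphic in $\HH$. Its order is at least
$$4(A+m)+M+1-m\ \geq\ \frac K3-\frac{2\ell}{3}+M+1\ >\ \frac{4K+12}{12}.$$
Thus $B=0$. The power series $u^{1/4}=1+\cdots$ is then killed by $\theta^2$, so $u=1$. This is impossible in weight $-4$.
\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
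Suppose that $\alpha_{i+1}-\alpha_i\geq M$ for all $i$. We shall bound $|\alpha|=(\sum_i\alpha_i^2)^{1/2}$. The constants $C_1,C_2,C_3$ below depend only on $d$ and $\ell$.

Let $W_2$ be the determinant with rows $D^kF$, where $0\leq k\leq d$ and $k\neq d-2$. It lies in $\mathcal{M}_{K+4}$. The operator $D^k$ is $\theta^k$ plus lower powers of $\theta$ with coefficients in $\mathbb{Q}[E_2,E_4,E_6]$. Row operations and Lemma \ref{vander} therefore give
\begin{equation}\label{W2}
W_2=W[e_2]+P_1W[e_1]+P_2W[1],
\end{equation}
where $P_1,P_2\in\mathbb{Q}[E_2,E_4,E_6]$ depend only on $d$. Write
$$W=q^A\sum_mw_mq^m,\qquad W_2=q^A\sum_mu_mq^m,\qquad \mu=\max_{0\leq m\leq M}|w_m|>0 .$$

Consider a term of (\ref{Wf}) with $n_0+\dots+n_{d-1}=m\leq M$. For $i<j$ we have $(\alpha_j+n_j)-(\alpha_i+n_i)\geq M-n_i\geq0$. By (A2), $w_m$ is therefore a sum of \emph{non-negative} terms. For each such term,
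$$e_1(\alpha+{\bf n})=A+m,\qquad \Big|e_2(\alpha+{\bf n})+\tfrac12|\alpha|^2\Big|\leq C_1(1+|\alpha|),$$
because $2e_2(x)=e_1(x)^2-|x|^2$. Since there is no cancellation in $w_m$, it follows from (\ref{W2}) that
\begin{equation}\label{close}
\Big|u_m+\tfrac12|\alpha|^2w_m\Big|\leq C_2(1+|\alpha|)\,\mu,\qquad 0\leq m\leq M .
\end{equation}

By Lemma \ref{mult}, the linear map $\mathcal{M}_K\oplus\mathcal{M}_{K+4}\to\C^{M+1}$ that sends $(f,g)$ to the first $M+1$ coefficients of $f-g$ is injective. So each of the first $M+1$ coefficients of $f$ is at most $C_3$ times the largest of the first $M+1$ coefficients of $f-g$, in absolute value. Take $f=\frac12|\alpha|^2W$ and $g=-W_2$. Then (\ref{close}) gives
$$\tfrac12|\alpha|^2\mu\leq C_2C_3(1+|\alpha|)\,\mu .$$
This bounds $|\alpha|$, and hence $\ct$. The constant $C_3$ can be computed by linear algebra from explicit bases of the two spaces.
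\end{proof}

\begin{remark}
For $\ell=0$ there are no exceptions. In this case $W=w_0\,\eta^{2K}$, so $w_1=-2Kw_0<0$. Hence every admissible system with $d\geq2$ and $\ell=0$ has two exponents that differ by less than $1$.
\end{remark}

\section{Hypergeometric series}

In this section and the next, $d$ is $2$ or $3$. Put $z=1/j$, so that $q\in z+z^2\Z[[z]]$.

Let $\beta=(\beta_i)$ be rational numbers, distinct modulo $\Z$, with sum $K/12$. There is a unique equation of the form
$$(D^2+aE_4)y=0\quad(d=2),\qquad (D^3+aE_4D+bE_6)y=0\quad(d=3)$$
with exponents $\beta$ at the cusp. In the variable $1728z$ it is hypergeometric (see \cite{FM1}). Its solutions are holomorphic in $\HH$, and they have the basis
\begin{equation}\label{hyp}
H^\beta_i=z^{\beta_i}\sum_{n\geq0}\frac{1728^n\prod_{s=0}^{d-1}(\beta_i+s/3)_n}{n!\,\prod_{k\neq i}(1+\beta_i-\beta_k)_n}\,z^n ,
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$. Let $\rho_\beta$ be the representation of $PSL_2(\Z)$ on the solutions.

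At each point of $\HH$ the solutions vanish to the orders $0,\dots,d-1$. Looking at the fixed points of $S$ and $R$, we see that $\rho_\beta(S)$ is a reflection. We also see that $\rho_\beta(R)$ has $d$ distinct eigenvalues, which do not depend on $\beta$.

\begin{lemma}\label{rigid}
Let $\sigma$ be an irreducible representation of $PSL_2(\Z)$ of dimension $d\in\{2,3\}$, with $\sigma(T)$ of finite order. Then $\sigma(T)$ has distinct eigenvalues, and there is a character $\upsilon$ such that $\sigma'=\upsilon\otimes\sigma$ has the following properties.
\begin{itemize}
\item[{\rm (a)}] $\det\sigma'(T)=e(K/12)$.
\item[{\rm (b)}] $\sigma'\cong\rho_\beta$ whenever $\sum\beta_i=K/12$ and the $e(\beta_i)$ are the eigenvalues of $\sigma'(T)$.
\item[{\rm (c)}] If $d=3$, no eigenvalue of $\sigma'(T)$ is a cube root of unity.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix $\sigma(S)$ has an eigenspace of dimension $d-1$, and it has no common eigenvector with $\sigma(T)$ or with $\sigma(R)$. So $\sigma(T)$ and $\sigma(R)$ have distinct eigenvalues, and $\sigma(S)\neq\pm1$. We can therefore choose $\upsilon(S)$ and $\upsilon(R)$ so that $\sigma'(S)$ is a reflection and $\sigma'(R)$ has the same eigenvalues as $\rho_\beta(R)$. Since $T=SR$, this gives (a).

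The matrix $\sigma'(T)-\sigma'(R)$ has rank one. We use two facts about pairs of invertible matrices whose difference has rank one \cite[Proposition 3.3 and Theorem 3.5]{BH}. Such a pair is irreducible if and only if the two matrices have no common eigenvalue. In that case the pair is determined up to simultaneous conjugation by the two characteristic polynomials (Levelt's theorem). These facts give (c) and (b).
\end{proof}

\section{Congruences for conformal weights}

Assume that $U$ is irreducible. Let $v$ be as in (A3), and put $h_i=\alpha_i-\alpha_v$. By Lemma \ref{rigid}, $h_i\notin\Z$ for $i\neq v$. For a prime $p\nmid6N$, let $\langle h\rangle_p\in\{0,\dots,p-1\}$ denote the residue of $h$ modulo $p$.

\begin{proposition}\label{cong}
Let $w\neq v$, and suppose that $r=\langle h_w\rangle_p\neq0$. There is an integer $m$ with $r\leq m\leq r+\ell/6+3$ such that the following holds.
\begin{itemize}
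\item[{\rm (i)}] If $d=2$, then $p\leq6m$.
\item[{\rm (ii)}] If $d=3$, $u$ is the third index and $m<p$, then modulo $p$ either $h_u\equiv k$ for an integer $1\leq k\leq m$, or $h_u\equiv\frac12+k$ for an integer $-m<k\leq2m$.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Lemma \ref{rigid} to the dual of $\rho$. The character $\upsilon$ is the character of one of the functions
$$\omega=j^{a/3}(j-1728)^{b/2}=z^{-\kappa}(1-1728z)^{b/2},\qquad \kappa=\tfrac a3+\tfrac b2,$$
where $a\in\{0,1,2\}$ and $b\in\{0,1\}$. The eigenvalues of $T$ in $\upsilon\otimes\rho^*$ are $e(-\alpha_i-\kappa)$. By Lemma \ref{rigid}(a) and (\ref{A}),
$$m_0=2d-1-d\kappa-\frac K6+\frac\ell6$$
is an integer. Since $0\leq\kappa\leq7/6$, we have $0<m_0\leq\ell/6+4$. Put $m=m_0+r-1$ and
$$\beta_v=1-m-\kappa-\alpha_v,\qquad \beta_w=1+r-\kappa-\alpha_w,\qquad \beta_u=2-\kappa-\alpha_u ,$$
omitting $\beta_u$ if $d=2$. The sum of the $\beta_i$ is $K/12$, so $\upsilon\otimes\rho^*\cong\rho_\beta$.

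The isomorphism is diagonal in the eigenbases of $T$. Hence there are nonzero constants $c_i$ such that $\sum_ic_i\chi_iH_i^\beta$ transforms by $\upsilon$. This function is holomorphic in $\HH$ and meromorphic at the cusp, so
$$\omega^{-1}\sum_ic_i\,\chi_iH_i^\beta$$
is a polynomial in $1/z$. In particular its coefficient of $z^1$ is zero. The terms with $i\neq v$ are $O(z^2)$. Write
$$\chi_v\,(1-1728z)^{-b/2}=z^{\alpha_v}\sum_nb_nz^n,\qquad H_v^\beta=z^{\beta_v}\sum_ng_nz^n .$$
We obtain the relation
\begin{equation}\label{rel}
g_m+b_1g_{m-1}+\dots+b_mg_0=0 .
\end{equation}
Here $b_0=1$ by (A3), and all $b_n$ are $p$-integral by (A2). Suppose that the conclusion of the proposition fails. Then $m<p$. We show that $g_0,\dots,g_{m-1}$ are $p$-integral and that $g_m$ is not, which contradicts (\ref{rel}).

\emph{Denominators.} In (\ref{hyp}) the factorial $n!$ is a $p$-adic unit for $n\leq m$. Also
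$$1+\beta_v-\beta_w=h_w-r-m+1\equiv1-m\pmod p .$$
So $(1+\beta_v-\beta_w)_n$ is a unit for $n<m$, and it is divisible by $p$ for $n=m$. If $d=3$, the factors of $(1+\beta_v-\beta_u)_m$ are $h_u-m,\dots,h_u-1$. These are units by assumption.

It remains to see that the numerator of $g_m$ is a unit.

\emph{The numerator for $d=2$.} We have $\beta_v+\beta_w=1/6$ and $\beta_v-\beta_w\equiv-m$, so $12\beta_v\equiv1-6m$. After multiplication by $12$, the factors of $(\beta_v)_m(\beta_v+\frac13)_m$ are congruent to $1-6m+12k$ and $5-6m+12k$, with $0\leq k<m$. These are odd integers of absolute value less than $6m<p$, so they are units.

\emph{The numerator for $d=3$.} We have $\prod_{s=0}^2(\beta_v+s/3)_m=27^{-m}(3\beta_v)_{3m}$, and
$$3\beta_v=\tfrac12+(\beta_v-\beta_w)+(\beta_v-\beta_u)\equiv h_u-\tfrac12-2m .$$
So the factors of $(3\beta_v)_{3m}$ are congruent to $h_u-\frac12-k$ with $-m<k\leq2m$. These are units by assumption.
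\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}{\rm (i)}]
By (\ref{A}), $\ct=12h+2\ell-2$.

Suppose first that $U$ is reducible. The image of $\rho$ is finite, so $\rho$ is a sum of two characters. A character is determined by its value on $T$, so each $\chi_i$ spans an invariant line. Lemma \ref{sub} gives $\alpha_1\leq0$. Hence $h\leq-A<\ell/6$ and $\ct\leq4\ell$. Since $n$ divides $6$, both bounds hold.

Now let $U$ be irreducible. Then $2\leq n\leq N$. Write $h_w=\pm h=a/n$, and fix a small $\eta>0$. By the prime number theorem for arithmetic progressions, if $|a|$ exceeds a constant depending on $\eta$, there is a prime $p\nmid 6N$ with
\begin{align*}
&p\equiv a\pmod n, && (1-\eta)a<p<a, &&\text{if }a>0,\\
&p\equiv -a\pmod n, && |a|<p<(1+\eta)|a|, &&\text{if }a<0.
\end{align*}
Then $r=(a\mp p)/n$ satisfies $1\leq r\leq\eta|a|/2$, and $r=\langle h_w\rangle_p$. Proposition \ref{cong}(i) gives
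$$(1-\eta)|a|\leq p\leq6r+\ell+18\leq3\eta|a|+\ell+18 .$$
Hence $nh\leq(\ell+18)/(1-4\eta)$. Both bounds follow.
\end{proof}

Eliminating $\ell$, we obtain a bound that does not mention the Wronskian. It improves the bound $h\leq(\ct+2)/12$ that comes from $\ell\geq0$.

\begin{corollary}
For two characters, $h\leq(1+\epsilon)\,\ct/(2n+12)+C_\epsilon$. In particular, let $L$ be an even positive definite lattice of rank $k$ and determinant $2$ or $3$. Then $L^*\setminus L$ contains a vector of squared length at most $(\frac1{10}+o(1))k$ or $(\frac19+o(1))k$, respectively.
\end{corollary}
\begin{proof}
Substitute $\ell=\ct/2-6h+1$ in Theorem \ref{linear}(i). The lattice vertex algebra of $L$ has two distinct characters and $\ct=k$. The minimal squared length in $L^*\setminus L$ is $2h$, and $n=4$ or $n=3$, respectively.
\end{proof}

Theorem \ref{linear}(ii) follows from the next proposition, after passing to a subsequence.

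\begin{proposition}\label{slope}
Consider a sequence of irreducible admissible systems with $d=3$ and $\ct/(\ell+1)\to\infty$. Label the indices $v,w,u$ so that $|h_w|\geq|h_u|$. Assume that the classes of $\alpha_v,\alpha_w,\alpha_u$ modulo $\Z$ and the sign of $h_w$ are constant, and that $h_u/h_w\to s$. Then either $s=0$ and $h_u\in\frac12+\Z$, or $s=1$ and $h_w-h_u\in\frac12+\Z$.
\end{proposition}
\begin{proof}
By (\ref{A}), $|h_w|/(\ell+1)\to\infty$. Fix representatives $\bar h_w,\bar h_u$ of the classes of $h_w,h_u$ modulo $\Z$. Let $t\neq0$ be a real number with the sign of $h_w$. Along the sequence, choose primes $p\equiv1\pmod{6N}$ with $h_w/p\to t$. For such primes $\langle h_i\rangle_p/p\equiv h_i/p-h_i\pmod1$. So modulo $1$,
$$\langle h_w\rangle_p/p\to x=t-\bar h_w,\qquad \langle h_u\rangle_p/p\to y=st-\bar h_u .$$
Take $x,y\in[0,1)$. Since $\ell=o(p)$, Proposition \ref{cong}(ii) gives in the limit
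\begin{equation}\label{region}
x\neq0\quad\Longrightarrow\quad y\in[0,x]\cup[\tfrac12-x,\tfrac12+2x]\pmod 1 .
\end{equation}
The same implication holds with $x$ and $y$ exchanged.

Now take $t=\bar h_w+k+x$, where $k$ is a large integer with the sign of $h_w$ and $x>0$ is small. Then $y\equiv y_k+sx$, where $y_k=s(\bar h_w+k)-\bar h_u$. Letting $x\to0$ in (\ref{region}) shows that $y_k\equiv0$ or $\frac12$ modulo $1$.

Suppose that $y_k\equiv0$. Then (\ref{region}) forces $0\leq s\leq1$. If $0<s<1$, then $0<y<x$ for small $x$, which contradicts (\ref{region}) with $x$ and $y$ exchanged. If $s=0$ or $s=1$, then $h_u$ or $h_w-h_u$ is an integer, which contradicts Lemma \ref{rigid}.

So $y_k\equiv\frac12$ for all such $k$. Hence $s\in\{-1,0,1\}$ and $sh_w-h_u\in\frac12+\Z$. It remains to exclude $s=-1$. Apply Lemma \ref{rigid} to $\rho$, and let $e(\beta_i)$ be the twisted eigenvalues of $T$. If $s=-1$, then by Lemma \ref{rigid}(a)
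$$3\beta_v\equiv\tfrac12-h_w-h_u\equiv0\pmod1 .$$
This contradicts Lemma \ref{rigid}(c).
\end{proof}

\section{Three characters and Weber's functions}

Besides $\ff$ we use
$$\ff_1=q^{-1/48}\prod_{n\geq0}(1-q^{n+1/2}),\qquad \ff_2=q^{1/24}\prod_{n\geq1}(1+q^n).$$
For rational $\nu\neq0$, the modular group permutes the lines spanned by $\ff^\nu,\ff_1^\nu,\ff_2^\nu$. The stabilizer of the first line is $\Gamma_\theta=\langle S,T^2\rangle$. The stabilizer of the third is $\Gamma_0(2)$, and $S$ exchanges the second and the third. The span of these functions has exponents
$$\beta=(-\nu/48,\ -\nu/48+1/2,\ \nu/24),$$
whose sum is $1/2$. When the exponents are distinct, the Wronskian is therefore a nonzero multiple of $\eta^{12}$ (for $\nu=1$ this is Proposition 8.1 of \cite{Mi}). So when they are distinct modulo $\Z$, the span is the solution space of the equation of Section 5, and it realizes $\rho_\beta$.

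\begin{proof}[Proof of Theorem \ref{three}]
Fix $\ell$, and consider any sequence of admissible systems with $\ct\to\infty$. It suffices to show that the conclusion holds along a subsequence. We pass to subsequences freely.

By Theorem \ref{main}, two exponents differ by some $\delta<M$. We call them the \emph{close pair}. The sum $A$ is fixed and $\alpha_0\to-\infty$, so there are two cases.
\begin{itemize}
\item[(I)] $\alpha_1-\alpha_0=\delta$. Then $\alpha_2=A-2\alpha_0-\delta$, so $\alpha_2\to\infty$ and $\alpha_0+\alpha_2\to\infty$.
\item[(II)] $\alpha_2-\alpha_1=\delta$. Then $\alpha_0+2\alpha_1=A-\delta$, so $\alpha_1,\alpha_2\to\infty$.
\end{itemize}

\emph{Step 1. There is an eigenfunction $g\in U$ of $\Gamma_0(2)$ with the following properties. In case {\rm (I)}, $g=\chi_2$ and its three conjugates span $U$. In case {\rm (II)}, both $g-\chi_0$ and $g|S$ lie in the span of $\chi_1$ and $\chi_2$.}

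Suppose first that $U$ is irreducible, and apply Proposition \ref{slope}. If $v$ belongs to the close pair, then $s=0$ and the close pair is $\{v,u\}$. Otherwise $s=1$ and the close pair is $\{w,u\}$. In both cases $\delta\in\frac12+\Z$. By Lemma \ref{rigid}, a twist of $\rho$ is then isomorphic to the representation on $\ff^\nu,\ff_1^\nu,\ff_2^\nu$ for some $\nu\neq0$. The isomorphism takes the span of the close pair to the span of $\ff^\nu,\ff_1^\nu$. It takes the remaining character to a multiple of $\ff_2^\nu$. We let $g$ be this remaining character.

Suppose next that $U$ is reducible, say $U=U_1\oplus U_2$ with $\dim U_k=k$. If $U_2$ were reducible, every $\chi_i$ would span an invariant line. This contradicts Lemma \ref{sub}, since $\alpha_2>0$. So $U_2$ is irreducible.

Let $\upsilon$ be the character of $U_1$. If $\upsilon(T)$ were not an eigenvalue of $T$ on $U_2$, then $U_1$ would be spanned by some $\chi_i$ and $U_2$ by the other two characters. Lemma \ref{sub} would give $A-\frac16\leq\alpha_i\leq0$. But all three exponents are unbounded, so $\upsilon(T)$ is an eigenvalue on $U_2$.

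Twist the action by $\upsilon^{-1}$. Then $T$ has eigenvalues $1$ and $-\zeta$ on $U_2$, where $\zeta^3=1$, because $S$ has determinant $-1$. The image in $PGL(U_2)$ is finite, not cyclic, and generated by elements of orders $2$ and $3$. It is therefore $S_3$, $A_4$, $S_4$ or $A_5$, and has no element of order $6$. Thus $\zeta=1$ and $T^2$ acts trivially. So the twisted $U$ is the permutation representation of $PSL_2(\Z)/\Gamma(2)\cong S_3$.

Let $U^\pm$ be the eigenspaces of $T$ for the twisted action. Each is spanned by some of the $\chi_i$. We have $\dim U^+=2$, $U_1\subset U^+$ and $U^-\subset U_2$. Every element of $U^+$ is an eigenfunction of $\Gamma_0(2)$.

In case (I), Lemma \ref{sub} shows that $\chi_2$ lies in neither $U_1$ nor $U_2$. So $g=\chi_2$ lies in $U^+$ and generates $U$.

In case (II), $U^+$ contains $U_1$, whose elements have order at most $0$. Hence $U^+$ is spanned by $\chi_0$ and one of $\chi_1,\chi_2$, say $\chi'$, and the other one spans $U^-$. Applying $S$ and projecting to $U^+$ along $U^-$ is an invertible map of $U^+$, with eigenvalues $1$ and $-\frac12$ for the twisted action. Let $g$ be the preimage of $\chi'$. Then $g|S$ lies in the span of $\chi_1,\chi_2$. The function $g$ is not a multiple of $\chi'$, since otherwise it would vanish at both cusps of $\Gamma_0(2)$. After rescaling, $g-\chi_0\in\C\chi'$. This completes Step 1.

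\medskip
\emph{Step 2. Case {\rm (II)} does not occur.}

Modulo $\pm1$, the group $\Gamma_0(2)$ is generated by $T$ and an element of order two. So $g^n$ is $\Gamma_0(2)$-invariant for $n=2N$. The function $X=\ff_2^{24}=q+\cdots$ is a Hauptmodul for $\Gamma_0(2)$ without zeros or poles in $\HH$, and $X|S$ has order $-\frac12$. Hence
$$g^n=X^{n\alpha_0}\,\Pi(X)$$
for a nonzero polynomial $\Pi$. Since $g|S$ has order at least $\alpha_1$, we have $-\frac12(n\alpha_0+\deg\Pi)\geq n\alpha_1$. So $\deg\Pi\leq n(\delta-A)$ is bounded.

Put $\Lambda=-24n\alpha_0$, so that $\Lambda\to\infty$. The series
$$q^{-n\alpha_0}g^n=\prod_{k\geq1}(1+q^k)^{-\Lambda}\,\Pi(X)$$
agrees with $q^{-n\alpha_0}\chi_0^n$ in all degrees below $\alpha_1-\alpha_0$. Its coefficients in these degrees are therefore non-negative, and $\alpha_1-\alpha_0\to\infty$.

Substitute $q=x/\Lambda$. The product tends coefficientwise to $e^{-x}$, and $\Lambda X$ tends to $x$. Write $\Pi$ as a polynomial in $\Lambda X$, and divide by the largest absolute value of its coefficients. Along a subsequence the series then tends to $e^{-x}Q(x)$, where $Q$ is a nonzero polynomial. So $e^{-x}Q(x)$ is a nonzero entire function with non-negative Taylor coefficients that tends to $0$ as $x\to+\infty$. This is impossible.

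\medskip
\emph{Step 3. Case {\rm (I)}.}

Let $\varphi$ be the conjugate of $g=\chi_2$ with $\varphi(1-1/\tau)=g(\tau)$. It is an eigenfunction of $\Gamma_\theta$, and $\varphi(\tau)$, $\varphi(\tau+1)$, $g$ form a basis of $U$. In particular $\varphi$ has order $\alpha_0$.

The quotient $\psi=\varphi/\ff^{\,2\ct}$ is an eigenfunction of $\Gamma_\theta$. It is holomorphic in $\HH$ and has a nonzero limit at $\infty$. Hence $\psi|T^2=\psi$ and $\psi|S=\pm\psi$. So $\psi$ is $\Gamma(2)$-invariant, and its only possible pole is at the cusp $1$. It is therefore a polynomial $P(1-2\lambda)$. Since $\lambda|S=1-\lambda$, the polynomial $P$ is even or odd.

After the substitution $\tau\mapsto1-1/\tau$, the functions $\varphi$, $\ff^{\,2\ct}$ and $\lambda$ have orders $\alpha_2$, $-2\alpha_0$ and $-\frac12$. Thus
$$\deg P=2(-2\alpha_0-\alpha_2)=2(\delta-A)=\frac\ell3+2\delta-1 .$$

Finally, the function $\varphi(\tau)-e(-\alpha_0)\varphi(\tau+1)$ is nonzero, and its order lies in $\alpha_0+\frac12+\Z$. It is not a multiple of $g$, so its order is not $\alpha_2$. Its order is therefore $\alpha_1$, and $\delta\in\frac12+\Z$. The formula for $\deg P$ now shows that $3$ divides $\ell$.
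\end{proof}

\begin{remark}
For $\ell=0$ we get $\delta=\frac12$ and $P$ constant, so $U$ is spanned by the characters of $2\ct$ free fermions. This agrees with \cite{FM2}, and it does not require irreducible monodromy.
\end{remark}

\section{Conclusion and future work}

\begin{itemize}
\item[(i)] For fixed $d$ and $\ell$, all but finitely many exponent vectors lie within a bounded distance of the hyperplanes $\alpha_i=\alpha_j$. For $d\leq3$ and every $\ell$, the only infinite families are those of Theorem \ref{three}. These statements concern central charges and conformal weights. For $\ell\geq6$ the coefficients of the characters can still involve free parameters.
\item[(ii)] For $d\geq4$ we have not determined which families near these hyperplanes are admissible. The relation (\ref{rel}) has analogues in every rank, but the dual solutions are in general no longer hypergeometric. We expect that every infinite family is built from powers of modular units, as in Theorem \ref{three}.
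\item[(iii)] Theorem \ref{three} is a statement about characters. Deciding which polynomials $P$ come from vertex operator algebras is a question about long shadows in the sense of Elkies \cite{El} and H\"ohn \cite{Ho}, and we do not address it here.
\end{itemize}

\end{document}
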